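\documentclass{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{deff}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Rq}{\mathcal{R}_{\mu,T}^{\mathrm{quad}}}
\newcommand{\Zs}{\mathcal{Z}_N}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Ah}{\widehat{\mathcal{A}}}
\newcommand{\Bh}{\widehat{\mathcal{B}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CO}{\mathcal{C}(\Omega)}
\newcommand{\id}{\operatorname{I}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{{\mathsf{T}}}
\newcommand{\pfbox}{\hfill\rule{1.5ex}{1.5ex}}
\newcommand{\Qed}{\hfill$\diamond$}
\newenvironment{pf}{\par\noindent{\bf Proof:\ }}{\pfbox\par\medskip}

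\begin{document}

\title{A Short Proof of the Error Bound for Resolvent-Type Learning of Koopman Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resolvent-type method of Meng, Zhou, Ornik, and Liu estimates the generator of an unknown continuous-time system in two steps. It fits a resolvent at a small parameter and then solves a regularized linear system to reach the Yosida approximation at a large one. Their main theorem bounds the resulting error by a projection residual plus the cube root of the fitting error. In this paper, we prove that theorem from a single algebraic identity, applied once to control the smallest singular value of the learned matrix and once to control the error. The argument needs no mollification, no auxiliary Galerkin problem, and no perturbation theory for regularized inverses. It also gives a linear rate with an explicit constant and, for an accurate enough fit, an unregularized bound that is uniform in the Yosida parameter. An example shows that the constant in the theorem must depend on the dictionary.
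\end{abstract}

\begin{IEEEkeywords}
Koopman generator, resolvent identity, Yosida approximation, Tikhonov regularization, error analysis.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{G}{enerators} of Koopman semigroups describe how observables change along the trajectories of a nonlinear system. Knowing the generator $\Lg$ amounts to knowing the vector field, and it gives access to the Lyapunov and Zubov equations used in stability analysis. Since $\Lg$ is a differential operator, it is hard to estimate from slowly sampled trajectories. Its resolvent $\Rs(\mu)$ is a time average and is much easier to estimate.

The resolvent-type method (RTM) of Meng, Zhou, Ornik, and Liu \cite{mzol} builds on this observation. It fits $\Rs(\mu)$ on the span $\Zs$ of a dictionary and converts the fit into an approximation $\Lg_\lambda^N$ of the Yosida operator $\Lg_\lambda$, using a regularization parameter $\delta$. Let $E_A$ be the error of the fit, defined in Section~\ref{sec:res}. The main result \cite[Theorem V.4]{mzol} states that, if $E_A<1$, there are $\delta=\mathcal{O}(E_A^{1/3})$ and a projection residual $E_N^\Pi$, vanishing as $N\to\infty$, such that
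\begin{equation}\label{E:target}
\|\Lg_\lambda^Nh-\Lg_\lambda h\|\lesssim E_N^\Pi+E_A^{1/3},\qquad h\in\Zs .
\end{equation}
Our purpose is to give a short and complete proof of \eqref{E:target}. We begin with the work on which it rests.

\subsection{Related Work}

The Koopman resolvent is studied in \cite{susuki}, and its use for learning generators through the Yosida approximation is proposed in \cite{cdc}. The two-parameter scheme, its derivation from the resolvent identity, and the estimate \eqref{E:target} are due to \cite{mzol}. The scheme is applied to stability certificates in \cite{zhou}. Tang \cite{tang1,tang2} uses the finite-horizon Yosida approximation in reproducing kernel Hilbert spaces for observer and controller synthesis. A Laplace transform approach for Markov processes is developed in \cite{kostic}.

To our knowledge, the argument in \cite{mzol} is the only earlier one for \eqref{E:target}. It first compares the target with a regularized Galerkin solution built from the exact resolvent, and it uses mollifiers to pass from $L^2$ to the uniform norm. It then compares two regularized inverses. The latter step costs $E_A/\delta^2$, which is the origin of the exponent $1/3$. The authors remark, without proof, that the rate becomes linear by \cite{wedin} if the learned matrix does not lose rank \cite[Remark V.5]{mzol}.

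The tools used here are classical. Bounding an error by a residual through the inverse of the exact operator goes back at least to Kantorovich's theory of approximation methods \cite{ka}. That inverse also appears in one step of \cite{mzol}, and residual bounds for Koopman operators are developed in \cite{ct,conradie}. The identity behind Lemma~\ref{lem:res} is familiar from projected Bellman equations \cite{tvr,yb}. The treatment of Tikhonov regularization by singular values is standard \cite{ehn}, and Section~\ref{sec:yosida} is textbook semigroup theory \cite{pazy,bb}.

\subsection{Contributions}

We compare the learned quantity with its target directly, with no intermediate problem. Our contributions are as follows.
\begin{enumerate}
\item We prove $\|\Lg_\lambda^Nh-\Lg_\lambda h\|\le C(E_A+\delta)\|h\|$ for every $\delta\ge E_A^2$, with an explicit $C$ and no rank assumption. The choice $\delta=E_A^{1/3}$ gives \eqref{E:target} with $E_N^\Pi=0$, and $\delta=E_A$ gives a linear rate.
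\item We show that an accurate enough fit makes the learned matrix invertible for all $\lambda\ge\mu$, with an error bound independent of $\lambda$.
\item We clarify the meaning of $\lesssim$ in \eqref{E:target}. Our constant depends on the dictionary, as does the one produced by the argument in \cite{mzol}. We show that \eqref{E:target} is false with a constant independent of $N$.
\end{enumerate}

Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:yosida} recovers the two analytical approximation theorems of \cite{mzol}. Sections~\ref{sec:res} and~\ref{sec:main} treat the learned resolvent and the learned generator. Section~\ref{sec:alg} concerns the unregularized algorithm, and Section~\ref{sec:case} presents the example. The whole proof of \eqref{E:target} consists of Proposition~\ref{prop:id} and Appendix~\ref{app:main}.

\subsection{Notation}

The symbol $\|\cdot\|$ stands for the uniform norm on $\CO$ and for the induced operator norm. The identity is $\id$, and ${}^\tr$ and ${}^+$ indicate the transpose and the pseudoinverse. The parameters are:
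\begin{itemize}
\item[-] $N$: the size of the dictionary;
\item[-] $T>0$: the length of the observation window;
\item[-] $\mu>0$: the parameter at which the resolvent is fitted;
\item[-] $\lambda>0$: the Yosida parameter;
\item[-] $\delta\ge0$: the regularization parameter.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Koopman Operators and Their Resolvents}

Let $\Omega\subset\mathbb{R}^d$ be a bounded open set or the closure of one. Suppose that $\Omega$ is forward invariant under the flow $\phi$ of $\dot x=f(x)$, where $f$ is locally Lipschitz. The Koopman operators are $\K_th=h\circ\phi(t,\cdot)$. As in \cite{mzol}, we take them to form a $\mathcal{C}_0$-semigroup on $\CO$ whose generator satisfies $\Lg h=\nabla h\cdot f$ for $h\in\mathcal{C}^1(\Omega)\subseteq\dom(\Lg)$.

Composition with a map cannot increase a supremum, so $\|\K_t\|\le1$. For any $\mathcal{C}_0$-semigroup of contractions and any $\lambda>0$, one has \cite[Section 1.3]{pazy}
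\begin{equation}\label{E:laplace}
\Rs(\lambda):=(\lambda\id-\Lg)^{-1}=\int_0^\infty e^{-\lambda t}\K_t\,dt ,
\end{equation}
and hence $\|\Rs(\lambda)\|\le1/\lambda$. Multiplying $(\lambda\id-\Lg)-(\mu\id-\Lg)$ by $\Rs(\lambda)$ on the left and $\Rs(\mu)$ on the right gives the resolvent identity
\begin{equation}\label{E:resid}
\Rs(\mu)-\Rs(\lambda)=(\lambda-\mu)\Rs(\lambda)\Rs(\mu).
\end{equation}

\subsection{Dictionaries}

Let $Z_N=[\z_0,\dots,\z_{N-1}]^\tr$ be a vector of functions in $\mathcal{C}^1(\Omega)$ with span $\Zs\ne\{0\}$. Write $h_\theta=Z_N^\tr\theta$, let $\bar G=\int_\Omega Z_NZ_N^\tr\,dx$, and let $\Pi^N$ be the $L^2$-orthogonal projection onto $\Zs$. Linear independence is not required.

\begin{deff}\label{def:norm}
For $v\in\Zs$, let $|v|$ be the Euclidean length of the shortest $\theta$ with $v=h_\theta$. This makes $\Zs$ a Euclidean space. Fix $a,b>0$ such that
\[
a|v|\le\|v\|\le b|v|,\qquad v\in\Zs ,
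\]
and set $\chi:=b/a$. \Qed
\end{deff}

In \cite{mzol}, a linear map $\mathcal{M}:\Zs\to\Zs$ is represented by the matrix $\bar G^+\int_\Omega Z_N(\mathcal{M}Z_N)^\tr dx$. This matrix sends $\theta$ to the shortest coefficient vector of $\mathcal{M}h_\theta$. It vanishes on $\ker\bar G$ and has range in $(\ker\bar G)^\perp$. Its transpose therefore represents the adjoint $\mathcal{M}^*$ with respect to $|\cdot|$, and we may work with maps on $\Zs$ in place of matrices.

\section{The Yosida Approximation and Its Truncation}\label{sec:yosida}

Define $\Lg_\lambda:=\lambda^2\Rs(\lambda)-\lambda\id$ and $\Rs_{\lambda,T}:=\int_0^Te^{-\lambda t}\K_t\,dt$. Splitting the integral \eqref{E:laplace} at $T$ gives
\begin{equation}\label{E:split}
\Rs(\lambda)=\Rs_{\lambda,T}+e^{-\lambda T}\K_T\Rs(\lambda).
\end{equation}
For $g\in\CO$, let $[g]:=\sup_{t>0}\|\K_tg-g\|/t$. If $g\in\dom(\Lg)$, then $\K_tg-g=\int_0^t\K_s\Lg g\,ds$, so $[g]\le\|\Lg g\|$.

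\begin{thm}\label{thm:yosida}
For $h\in\dom(\Lg)$, we have $\|\Lg_\lambda h\|\le\|\Lg h\|$, $\Lg_\lambda h\to\Lg h$ as $\lambda\to\infty$, and
\[
\|\Lg_\lambda h-\Lg h\|\le[\Lg h]/\lambda .
\]
In addition, $\|\lambda^2\Rs_{\lambda,T}-\lambda\id-\Lg_\lambda\|\le\lambda e^{-\lambda T}$.
\end{thm}
\begin{pf}
Since $\Lg_\lambda h=\lambda\Rs(\lambda)\Lg h$, the first bound holds, and
\[
\Lg_\lambda h-\Lg h=\int_0^\infty e^{-s}\big(\K_{s/\lambda}\Lg h-\Lg h\big)\,ds .
\]
This tends to zero by dominated convergence, and the integrand has norm at most $se^{-s}[\Lg h]/\lambda$. The last bound follows from \eqref{E:split} and $\|\K_T\Rs(\lambda)\|\le1/\lambda$.
\end{pf}

This contains \cite[Theorems III.1 and IV.2]{mzol}. Indeed, $[\Lg h]/\lambda\le\|\Lg^2h\|/(\lambda-\tilde\omega)$ for $0\le\tilde\omega<\lambda$ whenever $\Lg^2h$ is defined, which the bound in the former theorem presupposes.

\section{Finite-Rank Approximation of the Resolvent}\label{sec:res}

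We now recall how the RTM fits $\Rs(\mu)$. Let $\Rq:\Zs\to\Zs$ be a quadrature approximation of $\Rs_{\mu,T}$ expressed in the dictionary. We use only its linearity. Put
\[
q:=e^{-\mu T},\qquad \K_T^N:=\Pi^N\K_T,\qquad \D:=\id-q\K_T^N .
\]

\begin{deff}\label{def:fit}
For $h\in\Zs$, the learned resolvent $\Rs_\mu^Nh$ is the unique solution $V\in\Zs$ of the discrete form of \eqref{E:split},
\begin{equation}\label{E:fit}
V=\Rq h+q\K_T^NV .
\end{equation}
The error of the fit is $E_A:=E_\Sigma+E_N^{\max}$, where
\begin{align*}
E_\Sigma&:=\max_i\|\Rq\z_i-\Rs_{\mu,T}\z_i\|,\\
E_N^{\max}&:=\max_i\|(\K_T^N-\K_T)\Rs(\mu)\z_i\|. \tag*{$\diamond$}
\end{align*}
\end{deff}

For $\Rs_\mu^N$, and hence \eqref{E:target}, to be meaningful, $\D$ must be invertible on $\Zs$. This is our only restriction on $\mu$. It excludes at most $N$ values, because $\det(\D|_{\Zs})$ is a polynomial in $q$ of degree at most $N$ that equals $1$ at $q=0$. As $\K_T^N$ takes values in $\Zs$, the operator $\D$ then has the bounded inverse $\id+q(\D|_{\Zs})^{-1}\K_T^N$ on all of $\CO$. We set
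\[
\beta:=\sqrt N\,\|\D^{-1}\|/a .
\]
In the contractive case $q\|\K_T^N\|<1$, the Neumann series gives $\|\D^{-1}\|\le(1-q\|\K_T^N\|)^{-1}$.

\begin{rem}\label{rem:quad}
Equation \eqref{E:fit} can be solved in $\Zs$ only if $\Rq h\in\Zs$. Accordingly, $E_\Sigma$ measures the quadrature after it has been expressed in the dictionary, as it does in the proof of \cite[Lemma V.3]{mzol}. If $\Rq$ is the projection of a rule with error $E_{\mathrm{raw}}$ on the $\z_i$, then $E_\Sigma\le\|\Pi^N\|E_{\mathrm{raw}}+\max_i\|(\id-\Pi^N)\Rs_{\mu,T}\z_i\|$. \Qed
\end{rem}

The following estimate is proved in Appendix~\ref{app:main}.

\begin{lem}\label{lem:res}
Let $\Delta:=\Rs_\mu^N-\Rs(\mu)$. Then $\|\Delta v\|\le\beta E_A\|v\|$ for all $v\in\Zs$.
\end{lem}

\section{Error Analysis of the Learned Generator}\label{sec:main}

The RTM forms two maps on $\Zs$,
\begin{equation}\label{E:AB}
\Ah:=(\lambda-\mu)\Rs_\mu^N+\id,\qquad \Bh:=\lambda\mu\Rs_\mu^N-\lambda\id ,
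\end{equation}
and solves $\Ah v=\Bh h$ with Tikhonov regularization:
\begin{equation}\label{E:LN}
\Lg_\lambda^N:=(\Ah^*\Ah+\delta\id)^{-1}\Ah^*\Bh .
\end{equation}
For $\delta=0$, this is read as $\Ah^+\Bh$. In coordinates, \eqref{E:LN} is the matrix $\hat A_\delta^+\hat B$ of \cite[Theorem V.4]{mzol}.

\subsection{An Identity for the Error}

The exact counterpart of $\Ah$ has the explicit inverse
\[
\J:=\id-(\lambda-\mu)\Rs(\lambda),\qquad \|\J\|\le\kappa:=1+\frac{|\lambda-\mu|}{\lambda}.
\]
Applying it to the residual of any candidate $v$ yields the error of that candidate.

\begin{prop}\label{prop:id}
For all $v,h\in\Zs$,
\begin{equation}\label{E:id}
v-\Lg_\lambda h=\J\big[\Ah v-\Bh h-\Delta\big((\lambda-\mu)v-\lambda\mu h\big)\big].
\end{equation}
\end{prop}
\begin{pf}
By \eqref{E:AB}, the bracket equals
\[
(\lambda-\mu)\Rs(\mu)v+v-\lambda\mu\Rs(\mu)h+\lambda h .
\]
Identity \eqref{E:resid} says that $\J\Rs(\mu)=\Rs(\lambda)$. The right side of \eqref{E:id} is therefore
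\[
\big[(\lambda-\mu)\Rs(\lambda)+\J\big]v-\big[\lambda\mu\Rs(\lambda)-\lambda\J\big]h ,
\]
and these two operators are $\id$ and $\Lg_\lambda$.
\end{pf}

\subsection{The Error Bound}

With $h=0$, identity \eqref{E:id} shows that $\Ah$ can have a small singular value only if $E_A$ is not small. Any $\delta\ge E_A^2$ then keeps $\Ah^*\Ah+\delta\id$ uniformly invertible. A second use of \eqref{E:id} gives the main result; the details are in Appendix~\ref{app:main}.

\begin{thm}\label{thm:main}
Suppose that $E_A\le1$ and $\delta\ge E_A^2$. Then, for all $h\in\Zs$,
\begin{equation}\label{E:main}
\|\Lg_\lambda^Nh-\Lg_\lambda h\|\le C\,(E_A+\delta)\,\|h\|,
\end{equation}
where
\[
C:=\kappa\lambda\big[\chi\Lambda^2(2+\mu\beta)+\mu\beta\big],\quad
\Lambda:=\kappa\big(\chi+|\lambda-\mu|\beta\big).
\]
In particular, for $\delta=E_A^{1/3}$ the error is at most $2CE_A^{1/3}\|h\|$, so \eqref{E:target} holds with $E_N^\Pi=0$. For $\delta=E_A$ it is at most $2CE_A\|h\|$.
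\end{thm}

\begin{rem}
The constant $C$ is a function of $\lambda$, $\mu$, $\chi$, and $\beta$ alone. It does not depend on $h$, $\delta$, or the quadrature rule. The dictionary enters through $\chi$ and $\beta$, which account for solving \eqref{E:fit} and for passing between coefficients and uniform norms. The argument in \cite{mzol} makes the same conversions and absorbs them into $\lesssim$. Along a sequence of dictionaries, the choice $\delta=E_A$ gives convergence whenever $CE_A\to0$. Section~\ref{sec:case} shows that $E_A\to0$ alone is insufficient. \Qed
\end{rem}

\section{Application to the Data-Driven Algorithm}\label{sec:alg}

The computations in \cite{mzol} use $\delta=0$ and $\lambda=10^8$, and they estimate the resolvent by least squares from finitely many initial states. Proposition~\ref{prop:id} uses no property of $\Rs_\mu^N$ other than linearity, so it covers this situation too. The next result is proved in Appendix~\ref{app:alg}.

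\begin{cor}\label{cor:alg}
Replace $\Rs_\mu^N$ in \eqref{E:AB} by any linear map $\mathcal{S}:\Zs\to\Zs$, and suppose that
\[
\varrho:=\max_{v\in\Zs,\ \|v\|=1}\|(\mu\id-\Lg)\mathcal{S}v-v\|<1 .
\]
Then, for every $\lambda\ge\mu$, the map $\Ah$ is invertible and
\[
\|\Ah^{-1}\Bh h-\Lg_\lambda h\|\le\frac{\varrho}{1-\varrho}\big(\|\Lg h\|+\mu\|h\|\big),\quad h\in\Zs .
\]
\end{cor}

By Theorem~\ref{thm:yosida}, adding $[\Lg h]/\lambda$ bounds the distance to $\Lg h$ itself. When the feature matrix in \cite[Algorithm 1]{mzol} has full column rank, that algorithm is the case in which $\mathcal{S}$ is given by the fitted matrix $\Xi$.

For $\mathcal{S}=\Rs_\mu^N$, we have $(\mu\id-\Lg)\mathcal{S}-\id=(\mu\id-\Lg)\Delta$. Lemma~\ref{lem:res} then gives $\varrho\le c_N\beta E_A$, where $c_N$ is the norm of $\mu\id-\Lg$ on the finite-dimensional space $\Zs+\Rs(\mu)\Zs$. Thus no rank is lost once $c_N\beta E_A<1$, however large $\lambda$ is.

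\section{Case Study: Dependence on the Dictionary}\label{sec:case}

This section is not needed for Theorem~\ref{thm:main}. It shows that \eqref{E:target} cannot be read as an estimate uniform in $N$.

Consider the rotation $\dot x_1=-x_2$, $\dot x_2=x_1$ on the annulus $1\le r^2\le2$, with polar coordinates $(r,\vartheta)$. Let
\[
T=\frac{3\pi}{2},\qquad \mu=\frac1{10},\qquad \lambda=\mu+\frac{1+\mu^2}{q-\mu},
\]
where $q=e^{-\mu T}\approx0.62$. Time integrals are evaluated exactly, so $\Rq=\Pi^N\Rs_{\mu,T}$. Since $\K_T$ is an $L^2$ isometry, \eqref{E:fit} is uniquely solvable for every dictionary.

\begin{prop}\label{prop:case}
For this system, there are linearly independent smooth functions $\z_0,\z_1,\dots$ with $\|\z_i\|\le2$ and dense span in $\CO$, and sizes $N_n\to\infty$, with the following property. At size $N_n$ we have $E_A\le2/(\mu n)$, while
\[
\liminf_{n\to\infty}\ \inf_{\delta\ge0}\|\Lg_\lambda^{N_n}\z_0-\Lg_\lambda\z_0\|\ge\frac{\lambda}{2(1+\lambda^2)} .
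\]
\end{prop}

The construction is given in Appendix~\ref{app:case}. The right side of \eqref{E:target} tends to zero along $N_n$ for any residual $E_N^\Pi\to0$, so the implied constant must be unbounded.

\section{Conclusion}

We have derived the main error bound for the resolvent-type method from one identity and a singular value decomposition. The proof gives a linear rate, needs no separate projection residual, and shows that regularization can be dropped once the resolvent is fitted accurately enough. Some dependence on the dictionary is unavoidable. It remains of interest to estimate $\chi$, $\beta$, and $\varrho$ for the polynomial and random feature dictionaries used in practice.

\appendices

\section{Proofs for Sections \ref{sec:res} and \ref{sec:main}}\label{app:main}

\textbf{Proof of Lemma \ref{lem:res}:}
Subtracting \eqref{E:split}, taken at $\mu$, from \eqref{E:fit} gives
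\[
\D\Delta\z_i=(\Rq-\Rs_{\mu,T})\z_i+q(\K_T^N-\K_T)\Rs(\mu)\z_i .
\]
Hence $\|\Delta\z_i\|\le\|\D^{-1}\|E_A$. The shortest coefficient vector $\theta$ of $v$ satisfies $\sum_i|\theta_i|\le\sqrt N|v|\le\sqrt N\|v\|/a$, and the claim follows by linearity. \pfbox

\medskip
\textbf{Proof of Theorem \ref{thm:main}:}
By \eqref{E:id} and Lemma~\ref{lem:res}, all $v,h\in\Zs$ satisfy
\begin{equation}\label{E:ineq}
\begin{split}
\|v-\Lg_\lambda h\|\le{}&\kappa\|\Ah v-\Bh h\|\\
&+\kappa\beta E_A\big(|\lambda-\mu|\,\|v\|+\lambda\mu\|h\|\big).
\end{split}
\end{equation}

Let $\sigma$ be any singular value of $\Ah$ on $(\Zs,|\cdot|)$. In \eqref{E:ineq}, take $h=0$ and a corresponding right singular vector $v$ with $\|v\|=1$. Since $\|\Ah v\|\le b\sigma|v|\le\chi\sigma$ and $E_A\le\sqrt\delta$, we get
\begin{equation}\label{E:sv}
1\le\kappa\chi\sigma+\kappa|\lambda-\mu|\beta E_A\le\Lambda\sqrt{\sigma^2+\delta}.
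\end{equation}

Now fix $h\in\Zs$, and put $y=\Bh h$ and $v=\Lg_\lambda^Nh$. In the singular bases of $\Ah$, the maps $y\mapsto v$ and $y\mapsto y-\Ah v$ are diagonal. By \eqref{E:sv}, their entries satisfy
\[
\frac{\sigma}{\sigma^2+\delta}\le\Lambda,\qquad \frac{\delta}{\sigma^2+\delta}\le\delta\Lambda^2 .
\]
Therefore $\|v\|\le\chi\Lambda\|y\|$ and $\|\Ah v-y\|\le\chi\delta\Lambda^2\|y\|$. Substituting into \eqref{E:ineq}, and using $\kappa|\lambda-\mu|\beta\le\Lambda$ and $\kappa\ge1$, we obtain
\[
\|v-\Lg_\lambda h\|\le\kappa\chi\Lambda^2(\delta+E_A)\|y\|+\kappa\lambda\mu\beta E_A\|h\| .
\]
Finally, $y=\lambda\mu(\Rs(\mu)+\Delta)h-\lambda h$ and $E_A\le1$ give $\|y\|\le\lambda(2+\mu\beta)\|h\|$. This proves \eqref{E:main}. The two special cases follow from $E_A^2\le E_A\le E_A^{1/3}$. \pfbox

\section{Proof for Section \ref{sec:alg}}\label{app:alg}

\textbf{Proof of Corollary \ref{cor:alg}:}
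Here $\Delta=\mathcal{S}-\Rs(\mu)$ maps $\Zs$ into $\dom(\Lg)$, on which $\J=\Rs(\lambda)(\mu\id-\Lg)$. Thus $\|\J\Delta w\|\le\varrho\|w\|/\lambda$ for $w\in\Zs$. Whenever $\Ah v=\Bh h$, identity \eqref{E:id} and $0\le\lambda-\mu\le\lambda$ give
\[
\|v-\Lg_\lambda h\|\le\varrho\big(\|v\|+\mu\|h\|\big).
\]
Taking $h=0$ shows that $\Ah$ is injective, hence invertible. For general $h$, insert $\|v\|\le\|v-\Lg_\lambda h\|+\|\Lg h\|$ and rearrange. \pfbox

\section{Proof for Section \ref{sec:case}}\label{app:case}

\textbf{Proof of Proposition \ref{prop:case}:}
For $j,k\ge0$, let $W_{j,k}$ be the span of $\cos(\pi jr^2)\cos k\vartheta$ and $\cos(\pi jr^2)\sin k\vartheta$. These spaces are invariant under every $\K_t$ and mutually orthogonal in $L^2$. Their sum is dense in $\CO$ by the Stone--Weierstrass theorem. Write
\[
\psi_j=\cos(\pi jr^2)\cos\vartheta,\qquad \tilde\psi_j=\cos(\pi jr^2)\sin\vartheta ,
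\]
so that $\K_t\psi_j=(\cos t)\psi_j-(\sin t)\tilde\psi_j$.

\emph{The dictionary.} Start with $\z_0=\psi_0$ and $\z_1=\tilde\psi_0$, and fix an enumeration of the spaces $W_{j,k}$ with $k\ne1$. At the start of stage $n\ge1$, the dictionary is a basis of a finite sum $Y$ of spaces $W_{j,k}$. Let $\ell(g)$ be the $\z_0$-coordinate, in this basis, of the $L^2$ projection of $g$ onto $Y$. It is a bounded functional on $\CO$.

Choose an integer $m\ge n^3\|\ell\|$. For the next $m$ unused indices $j$, which we call new, append $(\psi_j-\psi_0)/n$. Let $N_n$ be the size reached at this point. Complete the stage by appending $\tilde\psi_j$ for the new $j$, followed by the nonzero spanning functions of the $n$th space in the enumeration. The resulting sequence is linearly independent, bounded by $2$, and has dense span.

\emph{The error of the fit.} Take $N=N_n$. Then $\Zs$ is the orthogonal sum of $Y$ and the span of the new $\psi_j$. Functions in $Y$ contribute nothing to $E_A$, because $Y$ is invariant. For new $j$, both $\Rs_{\mu,T}\psi_j$ and $\K_T\Rs(\mu)\psi_j$ are combinations of $\psi_j$ and $\tilde\psi_j$ with coefficients at most $1/\mu$ in absolute value. The projection $\Pi^N$ deletes only the $\tilde\psi_j$ term. Hence $E_A\le2/(\mu n)$.

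\emph{The learned generator.} For new $j$, we have $\K_T^N\psi_j=0$ since $\cos T=0$. By \eqref{E:fit},
\[
\Rs_\mu^N\psi_j=\Big(\int_0^Te^{-\mu t}\cos t\,dt\Big)\psi_j=\frac{\mu-q}{1+\mu^2}\,\psi_j ,
\]
so $\Ah\psi_j=0$ by the choice of $\lambda$.

Fix any $\delta\ge0$ and write $v=\Lg_\lambda^N\z_0=\sum_i\xi_i\z_i$. Since $v$ lies in the range of $\Ah^*$, it is orthogonal to $\ker\Ah$ with respect to $|\cdot|$. Each new $\psi_j$ has the form $\z_0+n\z_i$, so $\xi_i=-\xi_0/n$ for each of the last $m$ indices $i$. These indices have $\ell(\z_i)=-1/n$. Consequently,
\begin{equation}\label{E:xi}
\ell(v)=\xi_0\Big(1+\frac m{n^2}\Big),\quad\text{and so}\quad|\xi_0|\le\frac{\|v\|}{n}.
\end{equation}

\emph{The lower bound.} Let $c(g)=\frac1\pi\int_0^{2\pi}g(\sqrt2,\vartheta)\cos\vartheta\,d\vartheta$, so that $|c(g)|\le2\|g\|$. We have $c(\z_0)=1$ and $c(\z_i)=0$ for $i\ge1$, whence $c(v)=\xi_0$. For $u=\Lg_\lambda\z_0$, we have $\|u\|\le\|\Lg\z_0\|=1$ and
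\[
c(u)=\lambda^2\int_0^\infty e^{-\lambda t}\cos t\,dt-\lambda=-\frac{\lambda}{1+\lambda^2}.
\]
Together with \eqref{E:xi}, this yields
\[
2\|v-u\|\ge|c(v)-c(u)|\ge\frac{\lambda}{1+\lambda^2}-\frac{\|v-u\|+1}{n}.
\]
Thus $(2+1/n)\|v-u\|\ge\lambda/(1+\lambda^2)-1/n$ for every $\delta\ge0$. Letting $n\to\infty$ completes the proof. \pfbox

\end{document}
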